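# Which kernels oscillate in driven coagulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study irreversible coagulation with a constant input of monomers and removal of clusters larger than $M$. For the kernel $\frac12(i^\mu j^\nu+i^\nu j^\mu)$ in the nonlocal regime $\nu-\mu>1$, simulations have shown an oscillatory instability of the stationary state. We prove that for large $M$ this state is unique, unstable if $\mu\nu<0$, and stable if $\mu\nu>0$. Nonlocality is therefore not sufficient for the instability. In the unstable region the number of growing modes diverges with $M$, we find their asymptotic growth rates and frequencies, and almost no solution becomes stationary. Periodic solutions are born at Hopf points which become dense in $0<\nu<1$. We also prove the observed return of stability at large $\nu-\mu$ and fixed $M$.

---

Coagulation fed by a source of monomers is a standard example of a system held far from equilibrium by a conserved current. See [1] for a review. The usual outcome is a stationary size distribution which carries mass from small clusters to large ones. Ball, Connaughton, Jones, Rajesh and Zaboronski [2] found numerically that this distribution can lose stability and give way to collective oscillations. Here we prove that instability and determine the kernels for which it occurs.

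Let $N_m(t)$ be the density of clusters of size $m$, let $J>0$ be the monomer input rate, and remove all clusters larger than $M$. The discrete Smoluchowski equation studied in [2] is

$$\dot N_m=\tfrac12\sum_{i+j=m}K(i,j)N_iN_j-N_m\sum_{j=1}^MK(m,j)N_j+J\delta_{m,1},\qquad 1\le m\le M,\tag{1}$$

$$K(i,j)=\tfrac12\,(i^\mu j^\nu+i^\nu j^\mu),\qquad \theta:=\nu-\mu\ge0 .\tag{2}$$

Without a cut-off, a stationary state requires $\theta<1$ [3,4]. We consider the nonlocal regime $\theta>1$ throughout.

The dynamical evidence in [2] concerns the line $\mu=-\nu$, and the instability was associated there with nonlocality in general. Similar oscillations were later found numerically in coagulation with shattering [5,6]. Analytical results exist for models in which clusters grow only by absorbing monomers. Damped oscillations in the addition model were analysed in [7]. Pego and Velázquez [8] proved a Hopf bifurcation for Becker–Döring kinetics with atomization. Niethammer, Pego, Schlichting and Velázquez [9] formally reduced Becker–Döring kinetics with injection and depletion to a delay equation. The picture of delayed feedback used below is close to that of [7,9]. We know of no earlier proof of instability for Eq. (1), in which all pairs of clusters react.

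We first need the stationary state. Define

$$A=\sum_m m^\mu N_m,\quad B=\sum_m m^\nu N_m,\quad \beta=\frac BA=\ell^{\,\theta},\quad c_\theta=\frac{\pi}{\sin(\pi/\theta)} .$$

The symbol $\asymp$ denotes upper and lower bounds with constants depending only on $\theta$.

**Theorem 1.** *For large $M$, Eq. (1) has exactly one stationary state. It satisfies $\ell=c_\theta^{-1}\log M+O(\log\log M)$, $A\sim\sqrt{2J}\,\ell^{-\theta/2}$ and*

$$N_m\asymp\sqrt J\,\ell^{\theta/2}\,m^{-\nu}\prod_{k=1}^m\frac1{1+(\ell/k)^\theta},\qquad 1\le m\le M.\tag{3}$$

Such depletion laws were obtained formally for the time-dependent problem without cut-off [10,11]. For the discrete equation, the tail of (3) is of order $(\log M)^{\theta/2}M^{-1}m^{-\nu}$. The continuum approximation of [2] has $(\log M)^{1/2}$ in place of the first factor. The estimates are proved in Appendix A.

We call the state *stable* if every eigenvalue $\zeta$ of the linearization has negative real part, and *unstable* if some eigenvalue has positive real part. Our main result is the following.

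**Theorem 2.** *Fix $\mu,\nu$ with $\nu-\mu>1$.*

*(a) If $\mu\nu<0$, the stationary state is unstable for all large $M$. The number of eigenvalues with positive real part tends to infinity with $M$. For Lebesgue-almost every initial condition the solution is bounded and has no limit as $t\to\infty$.*

*(b) If $\mu\nu>0$, the stationary state is stable for all large $M$.*

Part (a) covers the whole nonlocal part of the line $\mu=-\nu$. Part (b) includes non-gelling kernels such as $(\mu,\nu)=(-2,-\frac12)$.

The mechanism is as follows. A cluster grows mostly by absorbing monomers, and at size $m$ it is swallowed by a large cluster with probability close to $r_m=\beta/(\beta+m^\theta)$. Raising $B$ lowers the flux of survivors with a gain $R=\sum_mr_m\sim\theta^{-1}\log M$. The survivors later make up $B$. This is negative feedback with a diverging gain and a distribution $W(s)$ of delays. For $\nu\ne1$ the slow eigenvalues approach the zeros of

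$$\Psi(z)=\int_0^bW(s)e^{-zs}\,ds .\tag{4}$$

For $\nu<1$ the delay comes from growth up to the cut-off, and

$$W(s)=s^{\nu/(1-\nu)},\qquad b=1.\tag{5}$$

For $\nu>1$ it comes from sizes of order $\ell$, and

$$W(s(\xi))=\xi^{\mu},\qquad s(\xi)=\int_\xi^\infty\frac{v^{-\mu}\,dv}{1+v^\theta},\qquad b=s(0)\le\infty.\tag{6}$$

In both cases $W$ increases when $\mu\nu<0$ and decreases when $\mu\nu>0$. By an argument of Pólya [12], this decides which half-plane contains the zeros.

**Theorem 3.** *Let $\mu<0<\nu$ and $\theta>1$. If $\nu\neq1$, then $\Psi$ has infinitely many zeros, all non-real and with positive real part. For each zero $z_*$ there is an eigenvalue satisfying, as $M\to\infty$,*

$$\zeta\sim\sqrt{J/2}\;z_*\times\begin{cases}(1-\nu)\,M^{\nu-1}\,\ell^{-\theta/2},&\nu<1,\\ \ell^{(\mu+\nu)/2-1},&\nu>1.\end{cases}\tag{7}$$

*If $\nu=1$, then for each odd integer $k$ there is an eigenvalue*

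$$\zeta=\frac{A}{2\log M}\Big[\log\frac{2\log M}{\theta}+ik\pi+o(1)\Big].\tag{8}$$

For the main example of [2], $\nu=-\mu=\frac32$, the growth times and periods of these modes are proportional to $\log M$. The reduction to one scalar equation is derived in Appendix B. Theorems 2(a) and 3 are proved in Appendix C, and Theorem 2(b) in Appendix D.

The instability gives rise to periodic solutions of the nonlinear equation. Since $M$ is an integer, we use $\nu$ at fixed $\theta$ as the bifurcation parameter.

**Theorem 4.** *Fix $\theta>1$ and an open interval $I$ which meets $[0,1]$ or contains $\theta$. For all large $M$ there is a value $\nu_*\in I$ at which positive, nonconstant periodic solutions of Eq. (1) bifurcate from the stationary state.*

It was also observed in [2], without explanation, that stability returns when $\nu=-\mu$ is increased at fixed $M$. The reason is that the feedback then acts on monomers alone, with a gain below one.

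**Theorem 5.** *If $M\ge2$ and $2^\theta\ge80M^4$, the stationary state is unique and stable for every $\mu$.*

The cut-off needed for instability thus grows at least exponentially with $\theta$. Theorems 4 and 5 are proved in Appendices E and F.

Some questions remain open. We do not decide the borderline cases $\mu\nu=0$. Theorem 4 gives small periodic orbits near the Hopf points, and does not show that they are stable or that they exist for every unstable kernel. Equations (7) and (8) describe small oscillations, so they do not test the scaling proposed in [2] for fully developed pulses. For other driven systems, Theorem 2 suggests examining the distribution of feedback delays as well as the locality criterion.

## References

1. F. Leyvraz, Phys. Rep. **383**, 95 (2003).
2. R. C. Ball, C. Connaughton, P. P. Jones, R. Rajesh and O. Zaboronski, Phys. Rev. Lett. **109**, 168304 (2012).
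3. H. Hayakawa, J. Phys. A **20**, L801 (1987).
4. M. A. Ferreira, J. Lukkarinen, A. Nota and J. J. L. Velázquez, Arch. Ration. Mech. Anal. **240**, 809 (2021).
5. S. A. Matveev et al., Phys. Rev. Lett. **119**, 260601 (2017).
6. N. V. Brilliantov et al., Phys. Rev. E **98**, 012109 (2018).
7. R. C. Ball, C. Connaughton, T. H. M. Stein and O. Zaboronski, Phys. Rev. E **84**, 011111 (2011).
8. R. L. Pego and J. J. L. Velázquez, Nonlinearity **33**, 1812 (2020).
9. B. Niethammer, R. L. Pego, A. Schlichting and J. J. L. Velázquez, SIAM J. Appl. Math. **82**, 1194 (2022).
10. P. L. Krapivsky, J. F. F. Mendes and S. Redner, Eur. Phys. J. B **4**, 401 (1998).
11. M. A. Ferreira, E. Franco, J. Lukkarinen, A. Nota and J. J. L. Velázquez, arXiv:2305.16921.
12. G. Pólya, Math. Z. **2**, 352 (1918).
13. S.-N. Chow, J. Mallet-Paret and J. A. Yorke, Nonlinear Anal. **2**, 753 (1978).
14. J. Wu, Trans. Amer. Math. Soc. **350**, 4799 (1998).

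## Appendix A: Estimates for the stationary state

The positive constants $C,c$ may change from line to line and do not depend on $M$. In Appendices A and B they depend only on $\theta$. All estimates hold uniformly over stationary states, so uniqueness is not assumed.

*Existence and uniqueness.* The total density $n=\sum_mN_m$ obeys $\dot n\le J-\frac12(\min K)n^2$, so solutions are bounded. Stationary states are strictly positive and lie inside a large simplex $\{N_m\ge0,\ n\le n_*\}$. On its boundary the vector field $F$ of Eq. (1) points weakly inwards, so $-F$ has degree one. A stationary state therefore exists. It is unique if all stationary states are stable, because each then has index $+1$.

In the variables $m^\mu N_m$ the stationary equations involve only $\theta$. Uniqueness for every $\nu$ thus follows from Appendix D applied with $\nu=-1$.

*Flux identities.* Put $p_m=m^\mu N_m/A$, $q_m=m^\nu N_m/B$ and $\kappa=2J/(AB)$. Both $p$ and $q$ sum to one, and we set them to zero outside $[1,M]$. Stationarity reads

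$$f_m:=p_m+q_m=\sum_{i+j=m}p_iq_j+\kappa\delta_{m,1},\qquad p_m=\beta m^{-\theta}q_m=r_mf_m.\tag{A1}$$

Let $P_k=\sum_{i>k}p_i$ and $S_m=\kappa-\sum_{i\le m}p_i$. Summing (A1) gives $S_m=\sum_{j\le m}q_jP_{m-j}$ for $1\le m\le M$. In particular $\epsilon:=S_M=\kappa-1=\sum_{i+j>M}p_iq_j$, and

$$q_m\le S_m,\qquad P_m\le S_m,\qquad f_m\le S_{m-1},\qquad \beta S_1=p_1\le1 .$$

Multiplying (A1) by $m$ and summing gives $\kappa=\sum_{i+j>M}(i+j)p_iq_j$. Together with $p_1=\kappa\beta/(1+\beta)\le1$, this yields

$$\frac1{2M}\le\epsilon\le\frac1M,\qquad\beta\le2M.\tag{A2}$$

Define $g(m)=m^\theta/(\beta+m^\theta)=1-r_m$ and $D_m=\beta S_{m-1}^{-1}\sum_{j<m}q_jP_{m-j}\ge0$. Then

$$f_m=S_{m-1}\Big(1-\frac{D_m}\beta\Big),\qquad \sigma_m:=\frac{S_m}{S_{m-1}}=\frac{m^\theta+D_m}{m^\theta+\beta}\in[g(m),1].\tag{A3}$$

Since $\int_0^\infty\log(1+v^{-\theta})\,dv=c_\theta$, we have $1/M\ge\epsilon\ge\prod_mg(m)\ge e^{-c_\theta\ell}$. Hence $\ell\to\infty$, while $\ell=o(M)$ by (A2).

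*A convolution bound.* Write $h_j=\min(j,\ell)$. We claim that

$$S_j\le\frac C\beta e^{-ch_j}\quad(1\le j\le M),\qquad S_jS_{m-j}\le\frac C\beta e^{-ch_j}S_{m-1}\quad(1\le j\le m/2).\tag{A4}$$

Let $U_j=\prod_{k=2}^j\sigma_k/g(j+k-1)$. As $g$ is increasing, (A3) gives $S_j\le S_1U_j$ and $S_jS_{m-j}\le S_1S_{m-1}U_j$ for $j\le m/2$. It suffices to show $U_j\le Ce^{-ch_j}$.

Put $c_1=-\log g(2\ell)=\log(1+2^{-\theta})$, and fix $L\ge1$ with $L^{1-\theta}/(\theta-1)\le c_1/2$. We prove by induction that

$$\sigma_k\le g(2k-1),\qquad 2\le k\le L\ell.\tag{A5}$$

Suppose this holds for $k<m$. Then $U_j\le1$ for $j\le m/2$, so

$$D_m\le\beta\sum_{j<m}\frac{S_jS_{m-j}}{S_{m-1}}\le m-1 .$$

With $n=2m-1$, the inequality $\sigma_m\le g(n)$ therefore follows from

$$(m-1)\,n^\theta\le\beta\,[\,n^\theta-m^\theta-(m-1)\,].$$

This holds for large $M$, because $m^\theta+m-1\le(2/3)^{\theta-1}n^\theta$ and $m\le L\ell=o(\beta)$.

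If $j\le L\ell$, every factor of $U_j$ is at most one. Those with $k\le j/2$ are at most $g(2k-1)/g(3k-1)\le e^{-c}$. Thus $U_j\le Ce^{-cj}$.

If $j>L\ell$, then $\prod_{k=2}^j\sigma_k\le Ce^{-c_1\ell}$ by (A5), and

$$\prod_{k>j}g(k)^{-1}\le\exp\frac{\beta j^{1-\theta}}{\theta-1}\le e^{c_1\ell/2}.$$

This proves (A4).

*Consequences.* Taking $j=M$ in (A4) shows that $\ell\asymp\log M$. Let $n_0=\lceil\beta^{4/(\theta-1)}\rceil$. It is bounded by a power of $\log M$ and satisfies $\beta n_0^{1-\theta}\le\beta^{-3}$. By (A1) and (A3),

$$S_m=\epsilon\,[1+O(\beta^{-3})]\ \ (m\ge n_0),\qquad P_{n_0}\le C\epsilon\beta^{-3},\qquad\sum_{i>n_0}ip_i\le\beta^{-3}.\tag{A6}$$

For sizes up to $n_0$ we use (A4), $p_i\le S_{i-1}$, and the fact that $e^{-c\ell}$ beats every power of $n_0$. This gives

$$\sum_{i\ge2}ih_ip_i\le\frac C\beta,\qquad\sum_{k\ge1}P_k\le\frac C\beta,\qquad\sum_{m\le n_0}q_m\le\frac C\beta.\tag{A7}$$

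It follows that $D_m\le C$ for all $m$. For $m\le2n_0$, sum (A4) over $j$. For $m>2n_0$, the terms of $D_m$ with $j\ge m/2$ total at most $C\beta\sum_{k\ge1}P_k\le C$. The others total at most $\beta P_{n_0}/\epsilon\le C$.

Hence $\sigma_m/g(m)=1+O(m^{-\theta})$, and both $S_m$ and $q_m=g(m)f_m$ are $\asymp\prod_{k\le m}g(k)$. At $m=M$ this gives $\log M=c_\theta\ell+O(\log\ell)$. Since $AB=2J/\kappa$, the estimates of Theorem 1 follow. We also have $R\sim\ell\int_0^\infty(1+v^\theta)^{-1}dv\sim\theta^{-1}\log M$.

Finally, $q_m=\epsilon[1+O(1/\beta)]$ for $m>n_0$. With (A7) and $\sum q_m=1$, this gives

$$\sum_m|q_m-1/M|\le C/\beta.\tag{A8}$$

*The smaller collision partner.* For $m\ge2$, let $w_m(i)$ be the probability that the smaller parent of a new cluster of size $m$ has size $i$:

$$w_m(i)=\frac{p_iq_{m-i}+\mathbf 1_{i<m/2}\,q_ip_{m-i}}{f_m},\qquad1\le i\le m/2 .$$

Set $w_m(i)=0$ otherwise, and $w_1\equiv0$. Let $\eta_m=\sum_ih_i|w_m(i)-p_i|$. We claim that

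$$\sum_{m\ge n}\eta_m\le C\,(n^{1-\theta}+1/\beta),\qquad n\ge1.\tag{A9}$$

As $\eta_1\le C$, consider $m\ge2$ and define

$$X_m=\sum_{2\le i\le m/2}\frac{h_ip_i|q_{m-i}-q_{m-1}|}{S_{m-1}},\qquad Y_m=\sum_{j<m/2}\frac{h_jq_jp_{m-j}}{S_{m-1}},\qquad Z_m=\sum_{i>m/2}h_ip_i .$$

Let $H_m=X_m+Y_m+Z_m$. From $f_m-q_{m-1}=\sum_ip_i(q_{m-i}-q_{m-1})$ we get $|f_m-q_{m-1}|\le H_mS_{m-1}$. Since $f_m\ge S_{m-1}/2$ and $q_m=f_m-p_m$, it follows that

$$\eta_m\le CH_m,\qquad v_m:=\frac{|q_m-q_{m-1}|}{S_{m-1}}\le\min(1,\,r_m+H_m).$$

By (A7), $\sum_mZ_m\le C/\beta$. Next use $p_{m-j}\le C\beta m^{-\theta}S_{m-j}$. For $m\le2n_0$, (A4) gives $Y_m\le Cm^{-\theta}$. For $m>2n_0$, (A6) gives $Y_m\le C\beta\ell m^{-\theta}$, and these terms sum to $O(1/\beta)$.

To bound $X_m$, put $a_i=e^{-ch_i}$ for $i\le n_0$ and $a_i=\beta p_i$ for $i>n_0$. Then $\sum_iih_ia_i\le C$, and for $2\le i\le m/2$,

$$p_iS_{m-i}/S_{m-1}\le C\,(m^{-\theta}+1/\beta)\,a_i .$$

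For $i>n_0$ this follows from (A6). For $i\le n_0$, apply (A4) to $S_{i-1}S_{m-i}$ and use $S_{m-2}\le S_{m-1}/g(m-1)$. Telescoping $q_{m-i}-q_{m-1}$, and using $v_k\le1$ in the $m^{-\theta}$ term, gives

$$X_m\le Cm^{-\theta}+\frac C\beta\sum_{2\le i\le m/2}h_ia_i\sum_{k=m-i+1}^{m-1}v_k .$$

Each pair $(i,k)$ occurs for at most $i$ values of $m$, and $k>m/2$. Also $\sum_{k>n/2}r_k\le C\beta n^{1-\theta}$. Therefore

$$\sum_{m\ge n}H_m\le C\,(n^{1-\theta}+1/\beta)+\frac C\beta\sum_{m\ge2}H_m .$$

Taking $n=2$ shows that the last sum is bounded for large $M$. This proves (A9).

## Appendix B: Derivation of the characteristic equation

Perturb the stationary state to $N_m(1+\phi_me^{\zeta t})$ and write $\zeta=A\lambda/2$. The linearized equation is

$$(1+\lambda t_m)\phi_m=\sum_iw_m(i)(\phi_i+\phi_{m-i})-x-r_mu,\tag{B1}$$

where

$$t_m=m^{-\nu}g(m)=\frac{m^{-\mu}r_m}\beta,\qquad x=\sum_mp_m\phi_m,\qquad y=\sum_mq_m\phi_m,\qquad u=y-x .$$

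From now on $\operatorname{Re}\lambda\ge0$, so $|1+\lambda t_m|\ge1$.

First treat $u$ as a given number. Induction on $m$ gives $|\phi_m|\le(2m-1)(|x|+|u|)$. By (A7), $|x-\phi_1|\le C(|x|+|u|)/\beta$. The equation for $m=1$ reads

$$(2+\lambda t_1)\phi_1=-r_1u-(x-\phi_1).$$

For large $M$ it follows that $|x|\le|u|$ and $|\phi_m|\le4m|u|$. The system with prescribed $u$ is therefore invertible.

Let $\phi$ be its solution for $u=1$, which is analytic in $\lambda$. Restoring $u=y-x$ is a rank-one perturbation. By the determinant formula for such perturbations, the eigenvalues with $\operatorname{Re}\lambda\ge0$ are exactly the zeros, with multiplicity, of

$$\Delta(\lambda)=1+x-y=1-\frac1{2+\lambda t_1}-y+O(1/\beta).\tag{B2}$$

In particular, at any such eigenvalue,

$$\operatorname{Re}y\ge\tfrac13,\qquad|y|\le2.\tag{B3}$$

To compute $\phi$ we follow the larger parent of each cluster. With $d_m=\sum_i(w_m(i)-p_i)\phi_i$, Eq. (B1) becomes

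$$(1+\lambda t_m)\phi_m=\sum_iw_m(i)\phi_{m-i}+d_m-r_m.\tag{B4}$$

Consider the Markov chain that starts at $m$, jumps from $k$ to $k-i$ with probability $w_k(i)$, and stops at $1$. Let $\mathcal C$ be the set of sizes it visits, and let $\Pi_j=\prod_{k\in\mathcal C,\,k\ge j}(1+\lambda t_k)^{-1}$. Then $|\Pi_j|\le1$, and iterating (B4) gives

$$\phi_m=\mathbb E_m\sum_{j\in\mathcal C}(d_j-r_j)\,\Pi_j.\tag{B5}$$

Let $\Phi=\max_m|\phi_m|$, so that $|\phi_i|\le h_i\max(4,\Phi/\ell)$. Equations (A9) and (B5) give $\Phi\le R+C\max(4,\Phi/\ell)$. Together with (A8), this yields

$$\Phi\le C\ell,\qquad|d_j|\le C\eta_j,\qquad y=\frac1M\sum_m\phi_m+O(\ell/\beta).\tag{B6}$$

Note that $\ell/\beta\to0$, and that the terms $d_j$ contribute only $O(1)$ to (B5).

The chain misses a size $k<m$ only by jumping over it. By (A7) and (A9), this has probability at most

$$\sum_{n>k}(\eta_n+P_{n-k})\le\alpha_k:=C\,(k^{1-\theta}+1/\beta).$$

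For $\operatorname{Re}a\ge0$ we have $|(1+a)^{-1}-1|\le|a|$ and $|(1+a)^{-1}-e^{-a}|\le|a|^2$. With $s_{jm}=\sum_{k=j}^mt_k$, comparing factor by factor gives

$$\mathbb E_m\big|\mathbf 1_{j\in\mathcal C}\Pi_j-e^{-\lambda s_{jm}}\big|\le\alpha_j+\sum_{k=j}^m\big(|\lambda|t_k\alpha_k+|\lambda|^2t_k^2\big).\tag{B7}$$

We will also use $t_k\le k^{-\nu}$ and $\sum_jr_j\alpha_j=o(\ell)$.

## Appendix C: Asymptotic solution of the characteristic equation

*The case $\nu<1$.* Suppose that $\sqrt M\le n\le M$ and $|\lambda|\le C\ell\,n^{\nu-1}$. For $m\le n$ the sum in (B7) is $O(\ell/\beta)+O(M^{-c})=o(1)$. For $j\le n_0\le m\le n$, we have

$$\lambda s_{jm}=\lambda m^{1-\nu}/(1-\nu)+O(M^{-c}),$$

because $|t_k-k^{-\nu}|\le\beta k^{-\nu-\theta}$. Also $\sum_{j>n_0}r_j=o(1)$. Thus (B5) gives

$$\phi_m=-R\exp\Big(-\frac{\lambda m^{1-\nu}}{1-\nu}\Big)+o(\ell),\qquad n_0\le m\le n.\tag{C1}$$

This is uniform for $\nu$ in compact subsets of $(-\infty,1)$.

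Take $n=M$ and $\lambda=(1-\nu)M^{\nu-1}z$. By (B6), $-y/R$ tends to $\int_0^1e^{-z\xi^{1-\nu}}d\xi=\Psi(z)/(1-\nu)$, with $W$ given by (5).

*The case $\nu>1$.* Put $\lambda=\ell^{\nu-1}z$ with $z$ bounded. Sizes $m<\sqrt M$ contribute $o(1)$ to $y$, so let $m\ge\sqrt M$. For $\delta\le j/\ell\le1/\delta$, the right side of (B7) tends to zero and $\lambda s_{jm}=z\,s(j/\ell)+o(1)$. The remaining $j$ contribute at most $C\ell(\delta+\delta^{\theta-1})+C$ to (B5). Letting $M\to\infty$ and then $\delta\to0$ gives

$$-\frac y\ell\to\int_0^\infty\frac{e^{-zs(\xi)}}{1+\xi^\theta}\,d\xi=\Psi(z),$$

with $W$ given by (6).

In both cases (B2) now shows that

$$\Delta/\ell\to c\,\Psi(z)\quad\text{uniformly on bounded subsets of }\operatorname{Re}z\ge0.\tag{C2}$$

*The zeros of $\Psi$.* The function $W$ is positive, continuous and integrable. Following [12], suppose first that it is strictly decreasing, and let $l(v)$ be the length of the interval $\{W>v\}$. Then

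$$z\Psi(z)=\int_0^\infty\big(1-e^{-z\,l(v)}\big)\,dv .$$

For $\operatorname{Re}z\ge0$ and $z\neq0$, the integrand is continuous and its real part is nonnegative and not identically zero. Also $\Psi(0)>0$. Hence $\Psi$ has no zero with $\operatorname{Re}z\ge0$.

If $\mu<0<\nu$, then $W$ is strictly increasing and $b<\infty$. The substitution $s\to b-s$ shows that $\Psi$ has no zero with $\operatorname{Re}z\le0$. It is positive on the real axis and entire of exponential type. If it had finitely many zeros, it would be a polynomial times an exponential. This is impossible, since $\Psi$ tends to zero in both directions along the imaginary axis. Hurwitz's theorem and (C2) now give (7).

*The case $\nu=1$.* Put $\lambda=(\log 2R+\rho)/\log M$ with $\rho\in\mathbb C$ bounded. Then $\operatorname{Re}\lambda>0$ and $|\lambda|\log\ell\to0$. Moreover $t_k\le1/k$ and $s_{jm}=\log(m/j)+O(\log\ell)$.

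Let $V$ be the sum of $t_k$ over the sizes $k\le m$ that the chain misses. A jump from $k$ to $k-i$ adds at most $2(i-1)/k\le1$ to $V$. Its mean contribution is at most $\eta_k+C/(\beta k)$. Induction on $m$ gives

$$\mathbb E_me^{|\lambda|V}\le\prod_{k\le M}\Big[1+2|\lambda|\Big(\eta_k+\frac C{\beta k}\Big)\Big]\to1 .$$

We have $\Pi_j=\exp[-\lambda s_{jm}+\lambda V_j+O(|\lambda|^2)]$ with $0\le V_j\le V$. Hence

$$\mathbb E_m\big|\mathbf 1_{j\in\mathcal C}\Pi_j-(j/m)^\lambda\big|\le|(j/m)^\lambda|\,[\alpha_j+o(1)].$$

For $j\le n_0$ and $m\ge M/\beta$, $(j/m)^\lambda=[1+o(1)]\,e^{-\rho}/(2R)$. The terms $j>n_0$ contribute $o(1)$ to (B5). So $\phi_m=-e^{-\rho}/2+o(1)$ for $m\ge M/\beta$. Smaller $m$ contribute $O(\ell/\beta)$ to $y$. Therefore $\Delta\to\frac12(1+e^{-\rho})$, and Hurwitz's theorem gives (8).

*Failure to converge.* We have shown that the number of unstable eigenvalues diverges when $\mu<0<\nu$. A convergent solution must tend to the unique stationary state. It then eventually lies in the local centre-stable manifold, which has positive codimension. The initial conditions with this property lie in countably many preimages of that manifold under the flow, so they form a null set. This completes Theorem 2(a).

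## Appendix D: Stability for exponents of equal sign

Suppose that eigenvalues with $\operatorname{Re}\lambda\ge0$ exist along a sequence $M\to\infty$. We derive a contradiction with (B3), passing to subsequences as needed.

Since $W$ is decreasing, $\Psi$ has no zeros in the closed right half-plane. By (C2) the scaled eigenvalue $z$ cannot stay bounded. We may therefore assume that $|z|\to\infty$ and $\lambda/|\lambda|\to\omega$, with $|\arg\omega|\le\pi/2$. Define $m_*=|\lambda|^{1/(\nu-1)}$.

*Summation by parts.* The following identity holds for every $\nu$. Fix $n$ with $n_0\le n<M$. Put $\chi_m=1/t_m=m^\nu+\beta m^\mu$ for $n<m\le M$ and $\chi_m=0$ otherwise. The total variation of $\chi$ is at most $C\bar\chi$, where $\bar\chi=\max(n^\nu,M^\nu)$.

By (B4), (B6) and (A9), with $\phi_k=0$ for $k\le0$,

$$\lambda\sum_{m>n}\phi_m=\sum_m\chi_m\sum_ip_i(\phi_{m-i}-\phi_m)+O(\bar\chi\ell/\beta).$$

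The double sum equals $\sum_ip_i\sum_{m\le M}(\chi_{m+i}-\chi_m)\phi_m$. By (A7), its terms with $i\ge2$ total $O(\bar\chi\ell/\beta)$, and $p_1=1+O(1/\beta)$. Thus

$$\lambda\sum_{m>n}\phi_m=\sum_{m=n}^M(\chi_{m+1}-\chi_m)\phi_m+O(\bar\chi\ell/\beta).\tag{D1}$$

In particular, the left side is $O(\bar\chi\ell)$.

*The case $\nu<0$.* Here $m_*=o(M)$. Put $G=Rm_*/M$. Take $n=\lceil\max(m_*,n_0)\rceil$ in (D1), and use $|\phi_m|\le C\ell$ for $m\le n$. This gives $|y|\le CG+o(1)$. By (B3), $G\ge c$, and so $m_*\ge\sqrt M$.

For a fixed large $L$, use (C1) up to $n=\lceil Lm_*\rceil$ and (D1) beyond it:

$$-\frac yG=\int_0^Le^{-\omega\xi^{1-\nu}/(1-\nu)}d\xi+O(L^\nu)+o(1).$$

As $L\to\infty$, the integral tends to $\Gamma(1+a)(1-\nu)^a\omega^{-a}$ with $a=1/(1-\nu)\in(0,1)$. This has positive real part. Hence $\operatorname{Re}y<0$ for large $M$, contradicting (B3).

*The case $\mu>0$.* Here $\nu>1$ and $m_*/\ell\to\infty$. Put $G=\beta m_*^{1-\theta}$. We may assume that $G$ is bounded or tends to infinity.

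The terms $d_j$ contribute at most $C\sum_j\eta_j/|1+\lambda t_j|\le C$ to (B5). If $G$ is bounded, then $|\lambda|/\beta=m_*^\mu/G\to\infty$. In that case $|\lambda|t_j\to\infty$ for each fixed $j$, and (A9) shows that the contribution tends to zero. In both cases it is $o(1+G)$.

Along every path of the chain, $\mathbf 1_{j\in\mathcal C}\,r_j\Pi_j=(\beta/\lambda)\,j^\mu(\Pi_{j+1}-\Pi_j)$. Since $j^\mu$ increases, summation by parts gives the first of the bounds

$$\Big|\sum_{j\in\mathcal C,\,j\le n}r_j\Pi_j\Big|\le2G\Big(\frac n{m_*}\Big)^{\mu},\qquad\sum_{j>n}r_j\le CG\Big(\frac n{m_*}\Big)^{1-\theta}.\tag{D2}$$

The second follows from $r_j\le\beta j^{-\theta}$.

Taking $n=\lceil m_*\rceil$ gives $|y|\le CG+o(1)$. Again $G\ge c$, so $m_*$ is at most a power of $\log M$. For $m\ge\sqrt M$, apply (B7) on $1/L\le j/m_*\le L$ and (D2) outside this range. Smaller $m$ contribute $o(1)$ to $y$. We obtain

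$$-\frac yG=\int_{1/L}^L\xi^{-\theta}e^{-\omega\xi^{1-\nu}/(\nu-1)}d\xi+O(L^{-\mu}+L^{1-\theta})+o(1).$$

As $L\to\infty$, the integral tends to $\Gamma(a)(\nu-1)^{a-1}\omega^{-a}$ with $a=(\theta-1)/(\nu-1)\in(0,1)$. Its real part is positive, which again contradicts (B3). This proves Theorem 2(b).

## Appendix E: Hopf bifurcations

We use the crossing-number form of the Hopf theorem [13,14]. Consider a smooth family of ordinary differential equations with a smooth branch of equilibria. Assume that:

- at $\nu_*$ the Jacobian is invertible and has an eigenvalue $i\Omega$ with $\Omega>0$;
- for nearby $\nu\ne\nu_*$ it has no imaginary eigenvalues;
- the number of eigenvalues near $i\Omega$ with positive real part differs on the two sides of $\nu_*$.

Then there are nonconstant periodic solutions which converge to the equilibrium, with parameters converging to $\nu_*$.

Fix $\theta$ and a large $M$. In (B1) only the numbers $t_m$ depend on $\nu$. The Jacobian is thus similar to $\operatorname{diag}(1/t_m)$ times a fixed matrix, and is analytic in $\nu$. It is stable at $\nu=-1$, so it is invertible for every $\nu$.

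The product $\prod_{i<j}(\zeta_i+\zeta_j)$ over its eigenvalues is analytic in $\nu$ and nonzero at $\nu=-1$. Imaginary eigenvalues therefore occur only at isolated values of $\nu$. It remains to exhibit a net crossing in $I$. If $\theta\in I$, Theorem 2 provides one, since $\mu$ changes sign at $\nu=\theta$.

Otherwise choose $\nu_0\in I\cap(0,1)$, and let $\nu$ range over a small interval $[\nu_0-\delta,\nu_0+\delta]\subset I\cap(0,1)$. Put $\lambda=(1-\nu)M^{\nu-1}z$ with $\operatorname{Re}z\ge0$ and $|z|\asymp\ell$. Insert (C1), with $n=M$, into (D1), with $n=n_0$. The jump of $\chi$ at $n_0$ and the variation of $\beta m^\mu$ are both $o(M^\nu)$. Hence, uniformly in $\nu$,

$$\lambda\sum_{m>n_0}\phi_m=RM^\nu\Big[e^{-z}-\int_0^1\nu\xi^{\nu-1}e^{-z\xi^{1-\nu}}d\xi+o(1)\Big].$$

The integral tends to zero by the Riemann–Lebesgue lemma. Equations (B2) and (B6) then give

$$\Delta=\frac12-\frac{R\,e^{-z}}{(1-\nu)z}+o(1).$$

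Choose a real $\omega_M=2R/(1-\nu_0)+O(1)$ with $e^{-i\omega_M}=i$, and put $z=i\omega_M+\rho$. On the rectangle $0\le\operatorname{Re}\rho\le1$, $|\operatorname{Im}\rho|\le\pi$, we have uniformly

$$\Delta\to\frac12\Big(1-\frac{1-\nu_0}{1-\nu}\,e^{-\rho}\Big).$$

For small $\delta$, the limit never vanishes on the top, bottom or right side. It has no zero in the rectangle at $\nu_0-\delta$, and one simple interior zero at $\nu_0+\delta$. By uniform convergence and Rouché's theorem, the same holds for $\Delta$ when $M$ is large.

There is thus a net crossing through the left side, which lies on the imaginary axis. At one of the finitely many parameter values with imaginary eigenvalues, some frequency must have nonzero crossing number. The bifurcating solutions are positive because the stationary state is. This proves Theorem 4.

## Appendix F: Stability at large $\theta$ and fixed cut-off

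Equations (A1), (A2) and (B1) hold for every $M$ and $\theta$. Assume $M\ge2$ and $2^\theta\ge80M^4$, and put $\delta=2M\,2^{-\theta}$.

Since $\beta\le2M$, we have $r_m\le\delta$ for $m\ge2$, and $1-p_1\le\delta$. Also $q_1\ge1/(3M)$ and $q_m\ge(1-\delta)^2q_{m-1}$. As $2M\delta\le\frac12$, it follows that $q_m\ge1/(6M)$ for all $m$. Hence $1-w_m(1)\le6M\delta$ for $m\ge2$.

Suppose $\phi$ is an eigenvector with $\operatorname{Re}\lambda\ge0$, normalized by $\max_m|\phi_m|=1$. Then $|x-\phi_1|\le2\delta$ and $|u|\le2$. For $m\ge2$, Eq. (B1) gives

$$|\phi_m|\le|\phi_{m-1}|+26M\delta .$$

For $m=1$ it reads $(2-r_1+\lambda t_1)\phi_1=-r_1y-(1-r_1)(x-\phi_1)$, so

$$|\phi_1|\le\frac\beta{\beta+2}+2\delta\le\frac M{M+1}+2\delta .$$

Together these give $1\le M/(M+1)+26M^2\delta$. This is impossible, because $26M^2\delta\le0.65/M<1/(M+1)$. Every stationary state is therefore stable, and the degree argument of Appendix A gives uniqueness. This proves Theorem 5.
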